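\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\eu{{\rm e}}
\def\eps{\varepsilon}
\def\bO{\boldsymbol{O}}
\def\bR{\boldsymbol{R}}
\def\bF{\boldsymbol{F}}
\def\bP{\boldsymbol{P}}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\DeclareMathOperator{\diver}{div}

\begin{document}
\title{The existence threshold in the Lin--Ni problem\\ and in its quasilinear version}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the radial ground states of $\Delta_p u+|{\bf x}|^\delta(u^{q-1}+u^{Q-1})=0$ in $\RR^n$ when $q$ is subcritical and $Q$ is supercritical. The question of their existence goes back to Lin and Ni (1988). We prove that a single continuous increasing curve $Q=Q^\sharp(q)$ separates existence from nonexistence. Below it there is a fast decay ground state. Above it there is no positive radial solution, regular or singular. The curve coincides with the line of the explicit Lin--Ni solutions exactly up to an exponent $q_0$, which we compute. For instance, if $n\ge10$, $\frac n{n-2}<a\le\frac{n+2}{n-1}$ and $b>\frac{n+2}{n-2}$, then $\Delta u+u^a+u^b=0$ has a radial ground state if and only if $b\le2a-1$.
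\end{abstract}

\vspace{5mm}\noindent\textbf{Key Words: } mixed Sobolev growth, radial solutions, ground states, comparison principle, invariant manifolds.\\
\textbf{MR Subject Classification}: 35J92, 35J61, 35B33, 34C37.
\vspace{5mm}

\section{Introduction}

This paper concerns the positive radial solutions of
\begin{equation}\label{pde}
\Delta_p u+|{\bf x}|^\delta f(u)=0,\qquad f(u)=u^{q-1}+u^{Q-1},
\end{equation}
where $\Delta_pu=\diver(|\nabla u|^{p-2}\nabla u)$, ${\bf x}\in\RR^n$, $n>p>1$ and $\delta>-p$. As functions of $r=|{\bf x}|$ they solve
\begin{equation}\label{ode}
(r^{n-1}u'|u'|^{p-2})'+r^{n-1+\delta}f(u)=0 .
\end{equation}
The Serrin and Sobolev exponents of this equation are
$$
p_*=1+\frac{(p-1)(n+\delta)}{n-p},\qquad p^*=\frac{p(n+\delta)}{n-p},
$$
and our standing hypothesis is the mixed growth condition
\begin{equation}\label{M}\tag{\bf M}
p_*<q<p^*<Q .
\end{equation}

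A {\em positive solution} is a solution of \eqref{ode} which is positive on the whole of $(0,\infty)$. We call it {\em regular}, or a {\em ground state}, if it is bounded near $r=0$, and {\em singular} otherwise. At infinity either $r^{\frac{n-p}{p-1}}u$ or $r^{\frac{p+\delta}{q-p}}u$ has a finite positive limit, see Lemma \ref{pos}. We speak of {\em fast decay} in the first case and of {\em slow decay} in the second.

For exponents $p<q<Q$ outside the range \eqref{M}, existence is decided by classical arguments, cf.\ \cite{NS}. There is no ground state if $q\le p_*$ or $Q\le p^*$, and every initial value $u(0)>0$ gives one if $q\ge p^*$. For more general $f$, Erbe and Tang \cite{ET,Tang} described the positive radial solutions when $\Phi(u)=uf'(u)/f(u)$ is nonincreasing. Sfecci \cite{Sfecci} obtained fast and slow decay solutions with no monotonicity of $\Phi$, for nonlinearities which are supercritical near $u=0$ and vanish at some positive level. Equation \eqref{pde} is the model case which escapes both results: $\Phi$ is increasing, and $f$ is subcritical near zero.

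The problem of deciding which exponents in \eqref{M} admit a ground state goes back to Lin and Ni \cite{LN}. They found, for $p=2$ and $\delta=0$, an explicit slow decay ground state. In our setting it reads
\begin{equation}\label{explicit}
u(r)=\Big(c_1+c_2\,r^{\frac{p+\delta}{p-1}}\Big)^{-\frac{p-1}{q-p}}\qquad\text{when}\qquad Q=\frac{p(q-1)}{p-1},
\end{equation}
with suitable $c_1,c_2>0$. We refer to this relation between the exponents as the {\em Lin--Ni line}. For the Laplacian, Bam\'on, Flores and del Pino \cite{BFP} proved that there are many fast decay ground states if one exponent is fixed and the other is close enough to $p^*$. They also proved that there are no ground states if $Q$ is fixed and $q$ is close enough to $p_*$. Flores \cite{Flores} showed that a slow decay ground state forces infinitely many fast decay ones, provided the linearization at infinity is oscillatory. Campos \cite{Campos} constructed towers of bubbles for nearly critical exponents, and D\'avila and Guerra \cite{DG} found further slow decay ground states for $(q,Q)$ near $(p_*,p^*)$. See \cite{Franca} for weighted quasilinear equations, and \cite[Section 3.2]{QS} for the place of this problem in the theory of Liouville theorems. These results are either perturbative or start from a special solution. To our knowledge the global shape of the existence region was unknown, even for the Laplacian.

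\medbreak

We shall work with the constants
$$
\mu=p-1,\quad \nu=\frac{n-p}{p+\delta},\quad a=\frac{q-1}{\mu},\quad b=\frac{Q-1}{\mu},\quad
\sigma_*=1+\frac1\nu,\quad \sigma^*=1+\frac{p}{\mu\nu},
$$
so that \eqref{M} becomes $\sigma_*<a<\sigma^*<b$. Where $u>0>u'$ we set
\begin{equation}\label{change}
t=\frac{p+\delta}{\mu}\ln r,\qquad x=-\frac{\mu}{p+\delta}\,\frac{ru'}{u},\qquad
y=\frac{r^{1+\delta}f(u)}{(p+\delta)|u'|^{\mu}},\qquad \sigma=\frac{\Phi(u)}{\mu}.
\end{equation}
Here $x,y$ are the homology variables of the Emden--Fowler theory, used for quasilinear problems in \cite{BVG}. Equation \eqref{ode} turns into
\begin{equation}\label{S}\tag{S}
\begin{cases}
\dot x=x(x+y-\nu),\\
\dot y=\mu y(\nu+1-y-\sigma x),\\
\dot\sigma=-x\,\Gamma(\sigma),
\end{cases}
\qquad \Gamma(\sigma)=\mu(\sigma-a)(b-\sigma).
\end{equation}

To state our result we need one more exponent,
\begin{equation}\label{q0}
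q_0=p+\mu\max_{0\le\kappa\le1}\ \frac{p\kappa+\mu}{\kappa^2+\mu\nu(1+\kappa)}.
\end{equation}
The quotient equals $1/\nu$ at $\kappa=0$, has positive derivative there, and is always less than $p/(\mu\nu)$. Hence $p_*<q_0<p^*$.

\begin{theorem}\label{main}
Let $n>p>1$ and $\delta>-p$. There is a continuous, strictly increasing function $Q^\sharp$ from $(p_*,p^*)$ onto $(p^*,\infty)$ such that the following holds under \eqref{M}.
\begin{description}
\item[(i)] If $Q<Q^\sharp(q)$, then \eqref{ode} has a fast decay ground state, along which $-ru'/u$ is strictly increasing.
\item[(ii)] If $Q>Q^\sharp(q)$, then \eqref{ode} has no positive solution, regular or singular.
\item[(iii)] If $Q=Q^\sharp(q)$, then \eqref{ode} has a positive solution. If in addition $n\le p+\frac{4(p+\delta)}{p-1}$, it has a ground state.
\item[(iv)] If $q\le q_0$, then $Q^\sharp(q)=\frac{p(q-1)}{p-1}$, and for $Q=Q^\sharp(q)$ the only positive solution is \eqref{explicit}.
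\item[(v)] If $q>q_0$, then $Q^\sharp(q)>\frac{p(q-1)}{p-1}$.
\end{description}
\end{theorem}

For $p=2$ and $\delta=0$ the maximum in \eqref{q0} is attained at $\kappa=\min\{1,\frac12(\sqrt{n-1}-1)\}$, and we obtain the following statement.

\begin{corollary}\label{cor}
Let $\frac{n}{n-2}<a<\frac{n+2}{n-2}<b$, and put
$$
a_0=\frac{n+2\sqrt{n-1}}{n-4+2\sqrt{n-1}}\quad\text{if }3\le n\le10,\qquad a_0=\frac{n+2}{n-1}\quad\text{if }n\ge10 .
$$
The equation $\Delta u+u^a+u^b=0$ has a radial ground state whenever $b\le2a-1$. This condition on $b$ is also necessary if $a\le a_0$, and it is not necessary if $a>a_0$.
\end{corollary}

Zou \cite{Zou} proved that, in the range of the corollary, every positive entire solution vanishing at infinity is radial about some point. By his theorem the corollary covers all such solutions.

Let us say what the theorem leaves open. It does not count the solutions below the threshold. It gives no closed formula for $Q^\sharp(q)$ when $q>q_0$, although Remark \ref{minmax} characterizes this number by a sup--inf principle. Finally, in high dimension and for $q>q_0$, it does not decide whether a regular solution exists on the threshold itself.

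The proof rests on a comparison principle between different pairs of exponents. These enter \eqref{S} only through $\Gamma$. If we regard a trajectory as a graph in the $(x,y)$-plane and eliminate $\sigma$, we get a scalar second order equation, and a solution for a larger $\Gamma$ is a strict subsolution of it. The problem then resembles a Gelfand problem with an extremal parameter. The solution \eqref{explicit} plays the role of the singular solution, and (iv)--(v) are analogous to the criterion of Brezis and V\'azquez \cite{BV}, by which a singular energy solution is extremal exactly when it is stable.

\medbreak

Section \ref{sec2} describes the phase space: first for a single power, then for two powers, and finally in terms of graphs. Section \ref{sec3} proves Theorem \ref{main} in five steps. We give a shooting lemma in Section \ref{step1} and the comparison principle in Section \ref{step2}. The threshold is constructed in Section \ref{step3}. Sections \ref{step4} and \ref{step5} locate it with respect to the Lin--Ni line.

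\section{The phase space and its invariant manifolds}\label{sec2}

A {\em trajectory} is a solution of \eqref{S} with $x,y>0$ and $a\le\sigma\le b$. We call it {\em proper} if $a<\sigma<b$, and {\em frozen} if $\sigma\equiv a$ or $\sigma\equiv b$. We shall use the quantities
\begin{equation}\label{DLh}
D=x+y-\nu,\qquad \Lambda=\frac{\nu+1-y}{x}=1+\frac{1-D}{x},\qquad h=D-1+\frac x\nu=x(\sigma_*-\Lambda).
\end{equation}
Note that $h\le0$ implies $x<\nu$ and $y<\nu+1$. Direct differentiation gives
\begin{gather}
\dot x=xD,\qquad \dot D=xD+\mu xy(\Lambda-\sigma),\qquad \dot\Lambda=\mu y(\sigma-\Lambda)-\Lambda D,\label{basic}\\
\dot h=(x-\mu y)h+\mu xy(\sigma^*-\sigma).\label{poh}
\end{gather}
The last formula is a form of the Pohozaev identity. Put $\bR=(0,\nu+1)$, $\bF=(\nu,0)$ and $H(t)=h(t)\exp\big(-\int^t(x-\mu y)\big)$. Then
\begin{equation}\label{H}
\begin{array}{l}
\dot H\text{ has the sign of }\sigma^*-\sigma,\\[1mm]
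H(-\infty)=0\ \text{ if }(x,y)\to\bR\text{ as }t\to-\infty,\\[1mm]
H(+\infty)=0\ \text{ if }(x,y)\to\bF\text{ as }t\to+\infty .
\end{array}
\end{equation}

\subsection{The case of a single power}\label{sub21}

Let $\sigma\equiv s\in\{a,b\}$. The planar system for $(x,y)$ has four equilibria in the closed quadrant. Three are the saddles $\bO=(0,0)$, $\bR$, $\bF$, and the axes carry connections from $\bF$ to $\bO$ and from $\bO$ to $\bR$. The fourth is
$$
\bP_s=(x_s,\nu-x_s),\qquad x_s=\frac1{s-1},
$$
where $D=0$, $\Lambda=s$ and $h<0$. Its eigenvalues are the roots of
\begin{equation}\label{Pi}
\Pi_s(\kappa)=A_s\kappa^2-(1-\eps_s)\kappa+\eps_s,\qquad A_s=s-1,\qquad \eps_s=\mu(\nu A_s-1).
\end{equation}
Since $0<\eps_a<1<\eps_b$, the point $\bP_a$ is a source and $\bP_b$ is a sink. On an eigenvector with eigenvalue $\kappa$ we have $dx\ne0$, $dD=A_s\kappa\,dx$ and $d\Lambda=-A_s^2(\kappa+1)\,dx$. The local theory of foci and nodes then gives the following.

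\begin{remark}\label{node}
Let a nonconstant frozen trajectory tend to $\bP_s$. If the roots of $\Pi_s$ are not real, then $D$ and $\Lambda-s$ change sign infinitely often. If they are real, then $D/(x-x_s)\to A_s\kappa$ for one of the roots $\kappa$, and for $s=a$ also $\dot\Lambda/(\Lambda-a)\to\kappa$.
\end{remark}

There are no periodic orbits. Indeed, multiply the vector field by $x^{i-1}y^{j-1}$, where $\mu j=p/(s-1)$ and $i=\mu j+\mu$. The divergence becomes $(\frac p{s-1}-\mu\nu)x^{i-1}y^{j-1}\neq0$, and Dulac's criterion applies. There are no cyclic chains of equilibria either. Such a chain cannot involve $\bP_s$, so it would contain a connection from $\bR$ to $\bF$, which \eqref{H} forbids.

We recall Thieme's trichotomy \cite{Thieme}. If the limit system of an asymptotically autonomous planar system has finitely many equilibria, then the limit set of a bounded half-orbit is an equilibrium, or contains a periodic orbit, or contains a cyclic chain of equilibria. Consequently $(x,y)$ converges along every bounded half-trajectory on which $\sigma\to s$. The signs of $\dot x$ and $\dot y$ near the saddles leave only these possibilities:
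\begin{equation}\label{limits}
(x,y)\to\bF\text{ or }\bP_s\ \text{ as }t\to+\infty,\qquad (x,y)\to\bR\text{ or }\bP_s\ \text{ as }t\to-\infty .
\end{equation}

\begin{lemma}\label{nofrozen}
Let $x^*=1/(\sigma^*-1)$. No frozen trajectory defined on $\RR$ satisfies $D\ge0$, $h\le0$ and $x(0)=x^*$.
\end{lemma}

\begin{proof}
Here $x$ is nondecreasing and $x_b<x^*<x_a$. If $\sigma\equiv a$, the limit as $t\to-\infty$ must be $\bR$. If $\sigma\equiv b$, the limit as $t\to+\infty$ must be $\bF$. In both cases \eqref{H} gives $h>0$.
\end{proof}

\subsection{The case of two powers}\label{sub22}

Each point $(\bR,s)$ with $a\le s\le b$ is an equilibrium of \eqref{S}, with eigenvalues $1$, $0$ and $-\mu(\nu+1)$. We denote by $\gamma_s$ the branch of its unstable manifold in $x>0$. It is the only trajectory which tends to $(\bR,s)$ as $t\to-\infty$. Near this point it is a graph over the $x$-axis, and we write $D=D_s(x)$ on it. The graph is smooth in $(x,s,a,b)$ up to $x=0$, and by \eqref{basic}
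\begin{equation}\label{slope}
D_s(0)=1,\qquad 1-D_s'(0)=\frac{\mu(\nu+1)}{1+\mu(\nu+1)}\,s .
\end{equation}
So $D_s'(0)$ is strictly decreasing in $s$, and $D_{\sigma^*}'(0)=-1/\nu$. By \eqref{H} and \eqref{limits}, the frozen trajectory $\gamma_b$ has $h<0$ and tends to $\bP_b$.

Put $\beta=\mu(b-a)=Q-q$. The equilibria $(\bP_a,a)$ and $(\bP_b,b)$ have a third eigenvalue, respectively $\kappa=-\beta/A_a$ and $\kappa=\beta/A_b$. Its eigenvector satisfies
$$
dD=A_s\kappa\,dx,\qquad \Pi_s(\kappa)\,dx=-\eps_sA_s^{-2}\,d\sigma,
$$
and $\Pi_s(\kappa)>0$ in both cases. Therefore exactly one proper trajectory tends to $(\bP_a,a)$ as $t\to+\infty$, and along it
\begin{equation}\label{slow}
x\uparrow x_a,\qquad D/(x_a-x)\to\beta .
\end{equation}
Likewise exactly one proper trajectory tends to $(\bP_b,b)$ as $t\to-\infty$, and along it
\begin{equation}\label{sing}
x\downarrow x_b,\qquad D/(x-x_b)\to\beta .
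\end{equation}

\begin{lemma}\label{ends}
A proper trajectory which is bounded in the future tends to $(\bF,a)$ or to $(\bP_a,a)$. One which is bounded in the past tends, as $t\to-\infty$, to $(\bP_b,b)$ or to some $(\bR,s)$ with $s<b$.
\end{lemma}

\begin{proof}
The function $\sigma$ is decreasing. Suppose $\sigma(+\infty)>a$. Then $x$ is integrable and has bounded derivative, so $x\to0$. It follows that $y\to\nu+1$ and $\dot x/x\to1$, which is absurd. Hence $\sigma\to a$, and \eqref{limits} applies.

If $\sigma(-\infty)<b$, then $x\to0$ as $t\to-\infty$ for the same reason, and the equation for $y$ gives $y\to\nu+1$ or $y\to0$. The second case would make $\dot x<0$ near $-\infty$, so it does not occur. If $\sigma(-\infty)=b$, then $x$ is not integrable near $-\infty$. This excludes $\bR$ in \eqref{limits}.
\end{proof}

\begin{lemma}\label{pos}
Positive solutions correspond one to one to proper trajectories defined on $\RR$, taken up to time translation. The limits $\bR$, $\bP_b$, $\bF$, $\bP_a$ correspond to regular, singular, fast decay and slow decay solutions. Along such a trajectory $h<0$, $\sigma(-\infty)>\sigma^*$, and $D>0$ for large $|t|$.
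\end{lemma}

\begin{proof}
For a positive solution, $r^{n-1}u'|u'|^{p-2}$ is strictly decreasing. If it were nonnegative somewhere, then $u'\ge cr^{-(n-1)/(p-1)}$ near $0$ and $u(0^+)=-\infty$. So $u'<0$, and \eqref{change} is defined for all $t$.

Conversely, given a proper trajectory, define $u$ by $u^{\beta}=(\sigma-a)/(b-\sigma)$. Then $\dot u=-xu$, and the functions $x^\mu y$ and $\eu^{\mu t}f(u)u^{-\mu}$ have the same logarithmic derivative. After a unique time translation \eqref{change} holds, and $u$ solves \eqref{ode}.

If $x\ge\nu$ at some time, then $x$ blows up in the future. If $y\ge\nu+1$, then $y$ blows up in the past. So a trajectory defined on $\RR$ is bounded, and Lemma \ref{ends} applies. The convergence is exponential, and integration of $\dot u=-xu$ gives the four behaviours of $u$.

By \eqref{H} we have $\limsup H\le0$ at both ends. If $\sigma(-\infty)\le\sigma^*$, then $H$ would increase from $H(-\infty)=0$, which is impossible. So $H$ first decreases and then increases, and $h<0$.

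Finally, $D>0$ near $\bR$, and near $\bP_a$, $\bP_b$ by \eqref{slow}, \eqref{sing}. Near $\bF$ we have $\Lambda<a$, so $\dot D<xD$. There $D\le0$ would prevent $D\to0$.
\end{proof}

The Lin--Ni line is $\beta=A_a$. On it, the relations
\begin{equation}\label{LNtraj}
\Lambda=a,\qquad D=1-A_ax,\qquad \mu y(\sigma-a)=aD,\qquad 0<x<x_a,
\end{equation}
define a proper trajectory from $\bR$ to $\bP_a$, as one checks from \eqref{S}. It corresponds to \eqref{explicit}.

\subsection{Trajectories as graphs}\label{sub23}

From now on we draw trajectories in the $(x,D)$-plane. Let $\phi$ be a smooth positive function on a subinterval of $(0,\nu)$. Define $y$ and $\Lambda$ by \eqref{DLh} with $D=\phi(x)$, and put
\begin{equation}\label{L}
\Sigma_\phi=\Lambda-\frac{\phi\,(\phi'-1)}{\mu y},\qquad \cL\phi=-\phi\,\Sigma_\phi'-\Gamma(\Sigma_\phi).
\end{equation}
By \eqref{basic}, a trajectory through a point of the graph of $\phi$ is tangent to it exactly when $\sigma=\Sigma_\phi$ at that point. An arc of a trajectory with $D>0$ and $x<\nu$ is the graph of a solution of $\cL\phi=0$. Observe that $\Sigma_\phi$ does not depend on $(a,b)$.

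If $\phi$ is smooth up to $0$ and $\phi(0)=1$, then $\Sigma_\phi$ and $\cL\phi$ are smooth up to $0$ too. In this case $\gamma_s$ is tangent to $\phi$ at $x=0$ exactly when $s=\Sigma_\phi(0)$.

\begin{lemma}\label{touch}
Suppose that a trajectory is tangent to $\phi$ at $x=\xi\ge0$, and that $\cL\phi(\xi)>0$. Then near the point of tangency it lies strictly below the graph of $\phi$ for $x\ne\xi$.
\end{lemma}

\begin{proof}
We have $\cL\phi(\xi)=c\,\phi''(\xi)+c'$, where $c$ and $c'$ depend only on $\xi,\phi(\xi),\phi'(\xi)$. Here $c=\phi^2/(\mu y)$ if $\xi>0$, and $c=\frac12+\frac1{\mu(\nu+1)}$ if $\xi=0$. As $c>0$, the graph of the trajectory has the smaller second derivative.
\end{proof}

We also need to know how a trajectory can touch the axis $D=0$. Suppose that a proper trajectory has $D=\dot D=0$ at a point with $x=\xi$. There $\sigma=1+1/\xi$ and $\ddot D=\mu\xi^2(\nu-\xi)\Gamma(\sigma)>0$. Taylor's formula and $\dot x=xD$ show that the curve has a cusp, with
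\begin{equation}\label{cusp}
\lim_{x\to\xi}\frac{D^3}{(x-\xi)^2}=\frac92\,\mu(\nu-\xi)\,\Gamma(1+1/\xi).
\end{equation}

\section{Proof of the main result}\label{sec3}

Let $\cM=(\sigma_*,\sigma^*)\times(\sigma^*,\infty)$, and let $\cG$ be the set of those $(a,b)\in\cM$ for which a positive solution exists. The first three steps determine the shape of $\cG$. The last two compare its boundary with the Lin--Ni line.

\subsection{A shooting lemma}\label{step1}

We use a shooting argument of Wa\.zewski type. We say that a trajectory {\em undercuts} a function $\psi\in C([0,\nu))$ if $x<\nu$ and $D<\psi(x)$ at some time.

\begin{lemma}\label{shoot}
Let $\psi\in C([0,\nu))$ satisfy $0\le\psi(x)<1-x/\nu$ on $(0,\nu)$. Assume that
\begin{description}
\item[(B1)] every proper trajectory which meets the graph of $\psi$ undercuts $\psi$;
\item[(B2)] for some $s_0\in(\sigma^*,b]$ the trajectory $\gamma_{s_0}$ undercuts $\psi$, and $\psi(x)\le D_{s_0}(x)+o(x)$ as $x\to0$.
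\end{description}
Then there is a ground state along which $D>\psi(x)$ at all times.
\end{lemma}

\begin{proof}
The set $U$ of those $s\in[a,s_0]$ for which $\gamma_s$ undercuts $\psi$ is relatively open and contains $s_0$. If $s\le\sigma^*$, then $h>0$ on $\gamma_s$ by \eqref{H}, so $s\notin U$. Thus $s_1=\inf U$ lies in $[\sigma^*,s_0)$ and does not belong to $U$. By (B1), $D>\psi(x)$ on $\gamma_{s_1}$ as long as $x<\nu$.

Suppose that $h\ge0$ somewhere on $\gamma_{s_1}$. By \eqref{H} there is then a time $T$ such that $h(T)>0$, $\sigma(T)<\sigma^*$ and $x<\nu$ up to time $T$. Let $s$ be close to $s_1$. Then $\gamma_s$ stays above $\psi$ on an initial interval of $x$ which does not depend on $s$, by (B2) and \eqref{slope}. By continuous dependence it stays above $\psi$ until it reaches a point with $h>0$ and $\sigma<\sigma^*$. From then on $h>0$, by \eqref{H}. So $s\notin U$, contrary to the definition of $s_1$.

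Hence $h<0$ on $\gamma_{s_1}$. This trajectory is bounded, and it gives the required ground state.
\end{proof}

Let $\cA$ be the class of smooth functions $\psi$ on $[0,\nu)$ such that
$$
\psi(0)=1,\qquad \psi'(0)<-1/\nu,\qquad 0<\psi(x)<1-x/\nu\quad\text{on }(0,\nu).
$$
The graph of a fast decay ground state with $D>0$ belongs to $\cA$, by Lemma \ref{pos}.

\begin{lemma}\label{sub}
If $\psi\in\cA$ and $\cL\psi>0$ wherever $\Sigma_\psi>a$, then $(a,b)\in\cG$.
\end{lemma}

\begin{proof}
A trajectory which meets the graph transversally undercuts $\psi$. So does a proper trajectory which meets it tangentially, by Lemma \ref{touch}. This is (B1). Next, $\Sigma_\psi(0)>\sigma^*$. If $\Sigma_\psi(0)\le b$, then (B2) holds with $s_0=\Sigma_\psi(0)$, again by Lemma \ref{touch}. Otherwise it holds with $s_0=b$, because $\gamma_b$ tends to $\bP_b$, where $D=0<\psi$.
\end{proof}

\subsection{Comparison between different exponents}\label{step2}

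For two points of $\cM$ we write $(a,b)\prec(\tilde a,\tilde b)$ if $[a,b]\subsetneq[\tilde a,\tilde b]$. A tilde marks the objects which belong to $(\tilde a,\tilde b)$. The relation implies $\Gamma<\tilde\Gamma$ on $(\tilde a,\tilde b)$. Hence, if $\phi$ is the graph of an arc of a proper trajectory for $(\tilde a,\tilde b)$, then
\begin{equation}\label{strict}
\cL\phi=(\tilde\Gamma-\Gamma)(\tilde\sigma)>0 .
\end{equation}

\begin{proposition}\label{comp}
Let $(\tilde a,\tilde b)\in\cG$ and $(a,b)\prec(\tilde a,\tilde b)$. Then $(a,b)$ admits a fast decay ground state with $D>0$.
\end{proposition}

\begin{proof}
Let $\tilde u$ be a positive solution for $(\tilde a,\tilde b)$. Its trajectory need not be a graph, so we take its upper envelope. The function $\tilde D(t)$ is analytic and positive for large $|t|$. Thus $\{\tilde D>0\}$ consists of finitely many intervals. Each of them gives the graph of a function $\psi_i$, which tends to zero at the ends of its domain, except at the end $x=0$ if $\tilde u$ is regular. Extend each $\psi_i$ by zero and put $\psi=\max_i\psi_i$. Then $\psi$ is continuous on $[0,\nu)$, and $0\le\psi<1-x/\nu$ on $(0,\nu)$.

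Let $J=(\tilde x(-\infty),\tilde x(+\infty))$, an interval which contains $(x_b,x_a)$. We claim that
\begin{equation}\label{env}
\xi\in J,\ \ \psi(\xi)=0\quad\Longrightarrow\quad
\liminf_{x\to\xi}\frac{\psi(x)^3}{(x-\xi)^2}\ge\frac92\,\mu(\nu-\xi)\,\tilde\Gamma(1+1/\xi)>0 .
\end{equation}
Indeed, at some time $\tilde x-\xi$ changes sign from negative to positive. Its derivative vanishes there because $\psi(\xi)=0$, and then so does its second derivative. Thus $\tilde D$ and its derivative vanish, and \eqref{cusp} gives \eqref{env}.

{\em Verification of} (B1). Let a proper trajectory meet the graph of $\psi$ at $x=\xi$. If $\psi(\xi)>0$, it meets one of the $\psi_i$, and it undercuts $\psi_i$ by transversality or by \eqref{strict} and Lemma \ref{touch}. Let $\psi(\xi)=0$. If $\dot D\ne0$ at the meeting point, then $D$ takes negative values. If $\dot D=0$, then $1+1/\xi=\sigma\in(a,b)$, so $\xi\in J$. Now \eqref{cusp}, \eqref{env} and $\Gamma<\tilde\Gamma$ give $D<\psi(x)$ nearby.

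{\em Verification of} (B2). If $\tilde u$ is regular and $\tilde\sigma(-\infty)\le b$, take $s_0=\tilde\sigma(-\infty)$ and use Lemma \ref{touch} at $\xi=0$. In all other cases the inequality in (B2) holds for every $s_0\le b$, and we only need some $\gamma_{s_0}$ which undercuts $\psi$.

If $x_b\in J$, then $\psi(x)\ge c|x-x_b|^{2/3}$ near $x_b$ for some $c>0$. So $\gamma_b$ undercuts $\psi$, by Remark \ref{node}. If $x_b\notin J$, then $\tilde u$ is singular and $\tilde b=b$. Since $\beta<\tilde\beta$, formula \eqref{sing} shows that the proper trajectory issuing from $(\bP_b,b)$ undercuts $\psi$. As $s\uparrow b$, the proper trajectories $\gamma_s$ pass arbitrarily close to this hyperbolic equilibrium and leave along its unstable manifold. So they undercut $\psi$ as well.

Lemma \ref{shoot} now gives a ground state with $D>\psi\ge0$. Suppose that it has slow decay. Then $\psi(x)\le(\beta+o(1))(x_a-x)$ as $x\uparrow x_a$, by \eqref{slow}, and \eqref{env} forces $x_a\notin J$. So $\tilde u$ has slow decay and $\tilde a=a$. But then $\psi(x)\ge(\tilde\beta+o(1))(x_a-x)$ with $\tilde\beta>\beta$, a contradiction.
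\end{proof}

\begin{proposition}\label{open}
Under the hypotheses of Proposition \ref{comp}, the point $(a,b)$ is interior to $\cG$.
\end{proposition}

\begin{proof}
It suffices to find $\phi\in\cA$ with $\Sigma_\phi$ bounded and $\inf\cL\phi>0$. These properties persist when $(a,b)$ is slightly changed, and Lemma \ref{sub} applies.

Replace $(\tilde a,\tilde b)$ by the midpoint of the two pairs. By Proposition \ref{comp} it admits a fast decay ground state with graph $\psi\in\cA$. Along it $\tilde\sigma$ ranges in $(\tilde a,\tilde s]$ for some $\tilde s<\tilde b$. If $a>\tilde a$, then $\tilde\Gamma-\Gamma>0$ on $[\tilde a,\tilde s]$, and we take $\phi=\psi$.

If $a=\tilde a$, then $\cL\psi$ is positive but tends to zero as $x\to\nu$. Write $\psi=(\nu-x)\theta$, so that $0<\theta\le1/\nu$. Along the trajectory
$$
\dot\theta=x(1+\theta)\big(\theta-\mu(\tilde\sigma-\Lambda)\big),\qquad \mu(\tilde\sigma-\Lambda)\to\theta_\infty:=\mu(a-\sigma_*)>0 .
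$$
Since $\theta$ stays positive and bounded, it must tend to $\theta_\infty$. In the variable $\tau=-\ln(\nu-x)$, formulas \eqref{L} read
$$
\Sigma_\psi=1+\frac{1-\eu^{-\tau}\theta}{\nu-\eu^{-\tau}}+\frac\theta\mu-\frac{\theta\,\theta_\tau}{\mu(1+\theta)},\qquad
\cL\psi=-\theta\,(\Sigma_\psi)_\tau-\Gamma(\Sigma_\psi).
$$
As $\Sigma_\psi\to a$ and $(\Sigma_\psi)_\tau=-\tilde\Gamma(\Sigma_\psi)/\theta\to0$, we get $\theta_\tau\to0$ and $\theta_{\tau\tau}\to0$. Moreover, these formulas express $\cL\psi$ as $\mathcal F(\eu^{-\tau},\theta,\theta_\tau,\theta_{\tau\tau})$, where $\mathcal F$ is smooth near $(0,\theta_\infty,0,0)$ and $\mathcal F(0,\theta,0,0)=-\Gamma(\sigma_*+\theta/\mu)$. In particular $\partial_\theta\mathcal F=-(b-a)$ at that point.

Take $\phi=\psi-\eta\,x(\nu-x)$, which amounts to replacing $\theta$ by $\theta-\eta(\nu-\eu^{-\tau})$. For small $\eta>0$ we have $\phi\in\cA$, and $\Sigma_\phi$ is bounded. On a fixed left neighbourhood of $\nu$ we have $\cL\phi\ge\cL\psi+\frac12\eta\nu(b-a)$. On the remaining compact interval $\cL\phi$ is uniformly close to $\cL\psi>0$. Hence $\inf\cL\phi>0$.
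\end{proof}

\subsection{The threshold curve}\label{step3}

\begin{lemma}\label{closed}
The set $\cG$ is closed in $\cM$. If $\mu\nu\le4$, every point of $\cG$ admits a ground state.
\end{lemma}

\begin{proof}
Let $(a,b)\in\cM$ lie in the closure of $\cG$. By Proposition \ref{comp} there are $(a_j,b_j)\to(a,b)$ which admit fast decay ground states with $D>0$. Translate time so that $x_j(0)=x^*$. A subsequence converges locally uniformly to a trajectory for $(a,b)$, defined on $\RR$, with $D\ge0$ and $h\le0$. It is proper by Lemma \ref{nofrozen}, so $(a,b)\in\cG$.

Suppose that the limit is singular, so that $x\ge x_b$ on it and $\sigma(-\infty)=b$. Choose $t_j$ with $x_j(t_j)=x_b/2$. Then $t_j\to-\infty$, and $\sigma_j(t_j)\to b$ because $\sigma_j$ is decreasing. A subsequence of the translates by $t_j$ converges to a nonconstant frozen trajectory with $\sigma\equiv b$, $D\ge0$ and $h\le0$. By \eqref{H} and \eqref{limits} it tends to $\bP_b$. So $\Pi_b$ has real roots, by Remark \ref{node}. But if $\mu\nu\le4$, then $A_b=(\eps_b+\mu)/(\mu\nu)>\eps_b/4$ and $4A_b\eps_b>(\eps_b-1)^2$, so the roots are not real.
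\end{proof}

\begin{lemma}\label{finite}
For fixed $a$, we have $(a,b)\notin\cG$ if $b$ is large.
\end{lemma}

\begin{proof}
Otherwise there are $b_j\to\infty$ and fast decay ground states with $0<D<1$. Along them
$$
\frac{d\ln y}{dx}=\frac{\mu(\Lambda-\sigma)}{D},\qquad \Lambda<1+\frac1x,\qquad \frac{d\sigma}{dx}\le-\mu(\sigma-a)(b_j-\sigma).
$$
Fix $\xi\in(0,\nu/2)$, and let $s_j$ be the value of $\sigma$ at $x=\xi$. If $s_j>1+2/\xi$, then $d\ln y/dx\le-\mu(s_j-1-2/\xi)$ on $[\xi/2,\xi]$. Since $\nu/2<y<\nu+1$ there, $s_j\le C$ for some $C$ independent of $j$. The last inequality in the display then gives $\sigma-a\le C\eu^{-\mu(b_j-C)\xi}$ for $x\ge2\xi$.

Translate time so that $x_j(0)=x^*$. Then $x_j(t)\ge x^*\eu^{t}$ for $t\le0$. As $\xi$ is arbitrary, $\sigma_j\to a$ locally uniformly in $t$. A subsequence converges to a frozen trajectory which contradicts Lemma \ref{nofrozen}.
\end{proof}

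For the Laplacian the next lemma is contained in \cite{BFP}.

\begin{lemma}\label{large}
For fixed $b$, we have $(a,b)\in\cG$ if $a$ is close to $\sigma^*$.
\end{lemma}

\begin{proof}
Put $z=x/\nu$ and $\rho(z)=z^{\mu(\nu+1)}(1-z)^\nu$. Fix an integer $j\ge\mu\nu(b-\sigma^*)$. Let $\omega(z)=(1-z)^j-c$, where $c\in(0,1)$ is chosen so that $\int_0^1\rho\,\omega=0$. The function
$$
G(z)=-\frac{\mu\nu(\nu+1)}{\rho(z)}\int_0^z\rho\,\omega
$$
is smooth on $[0,1]$ and negative inside. It vanishes at both ends, and $G'(0)<0$. So $\psi=1-z+\eta G(z)$ belongs to $\cA$ for small $\eta>0$. On its graph $h=\eta G$ and $y=(\nu+1)(1-z)+\eta G$. By \eqref{poh},
$$
\Sigma_\psi=\sigma^*+\eta\,\frac{(x-\mu y)G-z\psi G'(z)}{\mu xy}=\sigma^*+\eta\,\omega+O(\eta^2)\quad\text{in }C^1([0,1]).
$$
Here we used that the denominator has simple zeros at $z=0,1$, where the numerator vanishes too. If we put $a=\sigma^*$ in $\Gamma$, we obtain
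$$
\cL\psi=\eta\Big[\Big(\frac j\nu-\mu(b-\sigma^*)\Big)(1-z)^j+\mu(b-\sigma^*)c\Big]+O(\eta^2).
$$
For a fixed small $\eta$ this has a positive infimum. The same is then true for $a$ close to $\sigma^*$, and Lemma \ref{sub} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (i)--(iii)]
For each $a\in(\sigma_*,\sigma^*)$, the pair $(a,\frac{pa-1}\mu)$ lies in $\cM$, and it lies in $\cG$ by \eqref{LNtraj}. By Lemmas \ref{closed} and \ref{finite} we may define
$$
b^\sharp(a)=\max\{b:(a,b)\in\cG\},\qquad Q^\sharp(q)=1+\mu\,b^\sharp(a)\ge\frac{p(q-1)}{p-1}.
$$
Part (ii) holds by definition, (i) follows from Proposition \ref{comp}, and (iii) from Lemma \ref{closed}.

If $a'>a$, then $(a',b^\sharp(a))$ is interior to $\cG$ by Proposition \ref{open}. So $b^\sharp$ is strictly increasing. The points $(a,b)$ with $b<b^\sharp(a)$ are interior too, so $b^\sharp$ is lower semicontinuous. It is upper semicontinuous because $\cG$ is closed. By Lemma \ref{large}, $Q^\sharp(q)\to\infty$ as $q\to p^*$. The limit $Q^\sharp(q)\to p^*$ as $q\to p_*$ will follow from (iv).
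\end{proof}

\begin{remark}\label{minmax}
The threshold is given by
$$
b^\sharp(a)=\sup_{\psi\in\cA}\ \inf_{\{\Sigma_\psi>a\}}\Big(\Sigma_\psi-\frac{\psi\,\Sigma_\psi'}{\mu(\Sigma_\psi-a)}\Big).
$$
Lemma \ref{sub} gives the inequality $\ge$. For the opposite one, note that the bracket is identically $b$ on the graph of a ground state given by (i).
\end{remark}

\subsection{Nonexistence above the Lin--Ni line}\label{step4}

In the last two steps we write $A,\eps,\Pi$ for $A_a,\eps_a,\Pi_a$. By \eqref{q0} and \eqref{Pi},
\begin{equation}\label{C}
q\le q_0\quad\Longleftrightarrow\quad \Pi(\kappa)\le0\ \text{ for some }\kappa\in(0,1].
\end{equation}
We measure the distance from the segment \eqref{LNtraj} by $\lambda=a-\Lambda$, and we set
$$
\lambda_*=a-\sigma_*,\qquad B=A-p\lambda,\qquad E=\nu(\lambda_*-\lambda),\qquad w=\mu y(\sigma-a).
$$
Thus $h<0$ means $\lambda<\lambda_*$. For $0\le\lambda\le\lambda_*$ we have
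\begin{equation}\label{BE}
B\ge\frac{1-\eps}{\nu}>0,\qquad 0\le\mu E=\eps-\mu\nu\lambda\le\eps .
\end{equation}
From \eqref{S}, \eqref{basic} and the identity $\Lambda D=(\Lambda-1)y-E$ we get
$$
\dot\lambda=yB-E-w,\qquad \dot y=-x(\mu y\lambda+w),\qquad \dot w=-xw(\beta+\mu\lambda).
$$
Differentiating the first of these equations, we find
\begin{equation}\label{second}
\ddot\lambda=(\nu-py)\dot\lambda+x\big[\big(\beta-A+(2p-1)\lambda\big)w-\mu y\lambda B\big].
\end{equation}

\begin{proposition}\label{barrier}
Let $q\le q_0$ and $\beta\ge A$. Then $\lambda\le0$ along every positive solution.
\end{proposition}

\begin{proof}
Take $\kappa$ as in \eqref{C}. From $\Pi(\kappa)\le0$ we get
\begin{equation}\label{kappa}
\kappa(1-\eps)-\eps\ge\kappa^2A>0,\qquad \kappa<1/A<\nu .
\end{equation}
Put $g(\lambda)=\kappa\lambda B$ and $Z=\dot\lambda-xg(\lambda)$. We aim at a linear differential inequality for $Z$. By \eqref{second},
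\begin{equation}\label{Z}
\dot Z=(\nu-py-xg')Z+x\big[(\beta-A)w+(2p-1)\lambda w+gN\big],\qquad w+Z=m,
\end{equation}
where
$$
N=\nu-(p+\mu/\kappa)y-D-xg',\qquad m=yB-E-xg .
$$
Fix $\lambda\in[0,\lambda_*]$. Since $y=\nu+1-\Lambda x$ and $D=1-(\Lambda-1)x$, both $N$ and $m$ are affine functions of $x$. At $x=0$ they equal $-N_0$ and $m_0$, where
$$
N_0=\mu\nu+p+1+\frac{\mu(\nu+1)}{\kappa},\qquad m_0=(\nu+1)B-E=B+1-\eps+\mu E>0 .
$$
We claim that
\begin{equation}\label{two}
(2p-1)m_0\ge\kappa BN_0,\qquad\text{and}\qquad N+\frac{N_0}{m_0}\,m\ge0\quad\text{for all }x\ge0 .
\end{equation}

For the first inequality, note that
$$
(2p-1)m_0-\kappa BN_0=B\big[p(\nu+1)-\kappa(\mu\nu+p+1)\big]-(2p-1)E
$$
is affine in $\lambda$. At $\lambda=\lambda_*$ it is nonnegative, because $E=0$, $\kappa\le1$ and $\kappa<\nu$. At $\lambda=0$, using $\mu\nu A=\mu+\eps$ and \eqref{kappa}, it equals
$$
(1-\kappa)p(1+A)+\kappa(1-\eps-A)-\eps\ \ge\ (1-\kappa)\big[p(1+A)-\kappa A\big]\ \ge\ 0 .
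$$

The left side of the second inequality is affine in $x$ and vanishes at $x=0$. The function $m$ is strictly decreasing in $x$, so it has a positive zero. It is therefore enough to show that $N\ge0$ at this zero. There put $d=D/x$, so that $1/x=d+A-\lambda$ and $y/x=(\nu+1)d+E$. The equation $m=0$ becomes $m_0d=\lambda(\kappa B+\mu E)$. Since $\mu E\le\eps\le\kappa(1-\eps)$, we obtain $d\le\kappa\lambda$. Consequently
\begin{align*}
\frac Nx&=1-\Big(1+\frac1\kappa\Big)\mu E-\kappa(A-2p\lambda)-N_0d\\
&\ge-\frac{\Pi(\kappa)}{\kappa}+\lambda\Big[\Big(1+\frac1\kappa\Big)\mu\nu+2p\kappa-\kappa N_0\Big]\\
&=-\frac{\Pi(\kappa)}{\kappa}+\mu\lambda(1-\kappa)\Big[\frac{\nu(1+\kappa)}{\kappa}-1\Big]\ \ge\ 0 .
\end{align*}
This proves \eqref{two}.

Now consider a positive solution, on which $w>0$ and $\lambda<\lambda_*$. Wherever $\lambda\ge0$, the inequalities \eqref{two} give
$$
(2p-1)\lambda w+gN\ \ge\ \lambda w\Big(2p-1-\frac{\kappa BN_0}{m_0}\Big)-\frac{gN_0}{m_0}Z\ \ge\ -\frac{gN_0}{m_0}Z .
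$$
By \eqref{Z} we have at such times
$$
\dot Z\ge c(t)Z,\qquad c=\nu-py-x\,(g'+gN_0/m_0).
$$
Suppose that $(t_0,t_1)$ is a component of $\{\lambda>0\}$. On it $Z\exp(-\int^tc)$ is nondecreasing. If $t_0$ is finite, then $Z(t_0)=\dot\lambda(t_0)\ge0$. If $t_0=-\infty$, the solution is regular, because $\lambda<0$ at $\bP_b$. Then $Z$ is bounded near $-\infty$ and $c\to\nu-p(\nu+1)<0$, so $Z\exp(-\int^tc)\to0$. In both cases $Z\ge0$ on $(t_0,t_1)$.

By \eqref{BE} this gives $\dot\lambda\ge\kappa(1-\eps)x\lambda/\nu$. Hence $t_1=+\infty$. As $x$ has a positive limit, $\lambda\to\infty$, which contradicts $\lambda<\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (iv)]
Let $q\le q_0$ and $\beta\ge A$, and consider a positive solution. It cannot have fast decay, since then $\lambda\to\lambda_*>0$. So it corresponds to the unique proper trajectory which tends to $(\bP_a,a)$. As $x\lambda=D-A(x_a-x)$, Proposition \ref{barrier} and \eqref{slow} give $\beta\le A$. Thus $\beta=A$, and the trajectory is \eqref{LNtraj}.
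\end{proof}

\subsection{Existence above the Lin--Ni line}\label{step5}

Assume now $q>q_0$. By \eqref{C} we have $\Pi(1)>0$, and the real roots of $\Pi$, if there are any, are larger than $1$. We shall build a function $\psi$ for Lemma \ref{shoot} from a piece of \eqref{LNtraj} and a second arc, which rises above that segment and lands on $D=0$ to the right of $x_a$.

\begin{lemma}\label{arc}
Let $q>q_0$ and $\beta=A$. There are a proper trajectory and a time $t_0<0$ such that
$$
\lambda(t_0)=0<\dot\lambda(t_0),\qquad 0<\lambda<\lambda_*\ \text{ on }(t_0,0],\qquad D>0\ \text{ on }[t_0,0),\qquad D(0)=0 .
$$
\end{lemma}

\begin{proof}
By \eqref{basic}, $\dot D<0$ wherever $D=0$ and $\lambda>0$. Also $\Lambda D=\dot\lambda+\mu y(\sigma-\Lambda)$. Hence the third property follows from the other three.

Put $Y=\dot\lambda-Ax\lambda$. Substituting $w=yB-E-Ax\lambda-Y$ in \eqref{second}, we find
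$$
\dot Y=c(t)Y+x\lambda\big[-\Pi(1)+O(\lambda)\big],\qquad c=\nu-py-Ax-(2p-1)x\lambda,
$$
uniformly for $0<x<\nu$ and $0\le\lambda\le\lambda_*$. Indeed, at $\lambda=0$ the bracket is $A(\nu-1)-(2p-1)(\nu A-1)=1-A-2\eps$. Choose $\lambda_1\in(0,\lambda_*)$ so that $\dot Y\le cY$ whenever $0\le\lambda\le\lambda_1$.

Suppose that a proper trajectory satisfies, at some time $T$,
\begin{equation}\label{T}
0<\lambda(T)<\lambda_1,\qquad Y(T)>0 .
\end{equation}
Follow it backwards as long as $\lambda>0$. Then $Y\exp(-\int_T^tc)\ge Y(T)$, so that $\dot\lambda>0$ and $\lambda$ stays below $\lambda_1$. In particular the trajectory stays bounded. If this went on for all $t<T$, it would tend to $\bR$, by Lemma \ref{ends}. Then $Y\exp(-\int_T^tc)\to0$, a contradiction. So $\lambda$ vanishes at a finite time $t_0<T$, where $\dot\lambda=Y>0$.

Now fix $x_2\in(x_a,\nu)$, and consider the frozen trajectory with $\sigma\equiv a$, $x(0)=x_2$ and $D(0)=0$. It has $\lambda(0)>0$, and $h<0$ for $t\le0$ by \eqref{H}. There are two cases.

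Suppose that $\lambda$ has a last negative zero. There $D\ge0$, and $D\ne0$ because the point is not $\bP_a$. So $\dot\lambda=aD>0$. This transversal zero persists if we raise $\sigma(0)$ slightly above $a$, and we are done.

Suppose instead that $\lambda>0$ for all $t\le0$. By \eqref{H} and \eqref{limits} the trajectory tends to $\bP_a$ as $t\to-\infty$. By Remark \ref{node}, $\dot\lambda/\lambda$ tends to a root of $\Pi$, which exceeds $1$, while $Ax\to1$. So \eqref{T} holds at some $T<0$. If we raise $\sigma(0)$ slightly above $a$, then \eqref{T} still holds, and $0<\lambda<\lambda_*$ on $[T,0]$. The argument above now provides $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (v)]
Let $b_0=(pa-1)/\mu$. For $b=b_0$ the trajectory \eqref{LNtraj} is $\gamma_{s_0}$ for some $s_0\in(\sigma^*,b_0)$. The arc of Lemma \ref{arc} crosses it transversally and upwards in the $(x,D)$-plane, at a point with $D>0$.

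Take $\tilde b>b_0$ close to $b_0$, and keep $s_0$ and the endpoint of the second arc fixed. For $(a,\tilde b)$ the two arcs still lie in $h<0$ and cross in the same way, at some $x=x_1$. Let $\psi$ be given by the first arc on $[0,x_1]$, by the second on $[x_1,x_2]$, and by zero on $[x_2,\nu)$.

Fix $b\in(b_0,\tilde b)$. On the two arcs, (B1) follows from \eqref{strict} and Lemma \ref{touch}. At $x_1$ the slope of $\psi$ jumps upwards, so every smooth graph through that corner passes below $\psi$. At a point with $D=0$ and $x\ge x_2$ we have $\Lambda<a<\sigma$, so $\dot D<0$. Thus (B1) holds everywhere. Condition (B2) holds for $s_0$, by Lemma \ref{touch}. Lemma \ref{shoot} gives $(a,b)\in\cG$, and therefore $b^\sharp(a)>b_0$.
\end{proof}

\end{document}
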